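\documentclass[10pt,journal]{IEEEtran}
\usepackage{amssymb,amsmath,mathrsfs}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\renewcommand{\d}{\mathrm{d}}
\newcommand{\e}{\mathrm{e}}
\renewcommand{\i}{\mathrm{i}}
\renewcommand{\P}{\boldsymbol{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\tf}{\mathrm{tf}}

\begin{document}
\title{A Coupling Proof of the Waterfilling Theorems for Linear Time-Varying Channels and Related Nonstationary Sources}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Hammerich's waterfilling theorems express the capacity of a linear time-varying (LTV) channel, and the rate distortion function of a related Gaussian source, in terms of the spread Weyl symbol of the LTV filter. They were derived from a Szeg\H{o} theorem, which in turn rests on an asymptotic expansion of the powers of an operator. A short proof of all three theorems is given. The singular values of the filter and the modulus of its symbol are realized as two functions on one measure space, and the distance between these functions is estimated by expanding a square. Each theorem then follows from an elementary inequality between real numbers. No symbolic calculus, trace formula, or bound on the operator norm is needed. The proof applies to every square-integrable symbol, and it yields an explicit error bound for the capacity at every spreading factor.
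\end{abstract}

\begin{IEEEkeywords}
Channel capacity, coherent states, coupling, linear time-varying (LTV) channel, rate distortion function, Szeg\H{o} theorem, Weyl symbol.
\end{IEEEkeywords}

\section{Introduction}
\IEEEPARstart{W}{aterfilling} over frequency gives the capacity of a time-invariant Gaussian channel \cite{Shannon}, \cite{Gallager}, and reverse waterfilling gives the rate distortion function of a stationary Gaussian source \cite{Kolm}, \cite{Berger}. For a time-varying filter both recipes remain exact if they are applied to its singular values. These are seldom known, so one would like to use a time--frequency transfer function in their place; see \cite{Farrell}, \cite{Jung} for results of this kind. Hammerich \cite{Ham} justified the replacement, for channel and source alike, in the limit of a widely spread Weyl symbol. The purpose of this paper is to prove his theorems more simply.

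The filter is a Hilbert--Schmidt (HS) operator
\[
  (\P f)(t)=\int_{\R}h(t,t')f(t')\,\d t',\qquad h\in L^2(\R^2),
\]
on $L^2(\R)$. Its Weyl symbol is
\begin{equation}\label{Weyl}
  p(t,\omega)=\int_{\R}\e^{-\i\omega\tau}
     h\Big(t+\frac{\tau}{2},t-\frac{\tau}{2}\Big)\,\d\tau .
\end{equation}
For a spreading factor $r\ge1$, let $\P_r$ be the HS operator with the symbol $p_r(t,\omega)=p(t/r,\omega/r)$. In \cite{Ham}, $p$ is a Schwartz function. Here we only assume $p\in L^2(\R^2)$ and, to exclude a trivial case, $p\ne0$. Theorems~\ref{Szego}--\ref{WFT2} below contain the theorems with the same numbers in \cite{Ham}.

The proof in \cite{Ham} follows the method of moments, which is traditional for Szeg\H{o} theorems (cf.\ \cite{Kac}, \cite{Janssen}). It expands the symbol of $(\P_r^*\P_r)^n$ with remainder estimates in the Schwartz space, applies a trace formula, confines the spectrum by the Calder\'on--Vaillancourt theorem, and approximates the test function by polynomials. A bootstrap argument for the water levels then gives the waterfilling theorems. A second route starts from the coherent-state inequalities of Berezin \cite{Berezin} and Lieb \cite{Lieb}. Its recent treatment by Camper and Mitkovski \cite{Camper} is the work closest in method to ours. They squeeze the trace between two Berezin--Lieb bounds for convex test functions and then pass to differences of convex functions. Their operators are self-adjoint and are given as superpositions of coherent-state projections, which is not assumed of $\P_r$.

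We use neither powers of operators nor a two-sided squeeze. The coherent states define a coupling of the singular values with $|p_r|$. The two coupled functions have the same $L^2$ norm, so a single lower bound on their inner product shows that they are close (Lemma~\ref{Coupling}). The three theorems follow from this lemma independently of one another.

The ingredients have a history. The coherent-state weights are those of \cite{Berezin}, \cite{Lieb}; for their use with singular values of non-Hermitian operators, see \cite{Aschieri}. Expanding a square against doubly stochastic weights is the idea of Hoffman and Wielandt \cite{HW}, and averaging the weights of left and right singular vectors occurs in Mirsky's proof of von Neumann's trace inequality \cite{Mirsky}. Laptev and Safarov \cite{LS} control the error in Szeg\H{o} theorems by an HS norm, and Gray, Neuhoff, and Shields \cite{GNS} compare distortion rate functions by means of couplings. Our contribution is the combination in Lemma~\ref{Coupling}, of which we know no earlier statement, and its application to waterfilling.

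\section{Mathematical Preliminaries}
\subsection{Notation}
Points of the time--frequency plane are written $z=(x,\xi)$ or $(t,\omega)$. The plane carries the measure $\d\mu=\d x\,\d\xi/(2\pi)$, and $\|p\|$ is the norm in $L^2(\mu)$; thus $\|p_r\|=r\|p\|$. The Fourier transform $\hat p(\zeta)=\int\e^{-\i z\cdot\zeta}p(z)\,\d\mu(z)$ is unitary on $L^2(\mu)$. Inner products are linear in the first argument. We put $x^+=\max\{0,x\}$ and $\ln_+x=\ln\max\{1,x\}$, and a positive number divided by zero is $\infty$. As in \cite{Ham}, $A\doteq B$ stands for $A(r)-B(r)=o(r^2)$ as $r\to\infty$.

\subsection{Basic Facts}
The following facts are standard \cite{Folland}; we include their short derivations.

\subsubsection{Weyl correspondence}
The map $h\mapsto p$ in \eqref{Weyl} is a change of variables with unit Jacobian followed by a Fourier transform in $\tau$. By Plancherel's theorem it is unitary from $L^2(\R^2)$ onto $L^2(\mu)$:
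\begin{equation}\label{unitary}
  \iint h_1\overline{h_2}\,\d t\,\d t'=\int p_1\overline{p_2}\,\d\mu .
\end{equation}

\subsubsection{Singular value decomposition}
Being compact, $\P_r$ has a representation
\begin{equation}\label{SVD}
  \P_rf=\sum_{k\ge1}s_k\langle f,f_k\rangle g_k
\end{equation}
with finitely or countably many singular values $s_k>0$ and orthonormal systems $\{f_k\}$, $\{g_k\}$, all depending on $r$. The numbers $\lambda_k^{(r)}=s_k^2$ are the non-zero eigenvalues of $\P_r^*\P_r$. Their sum is the squared $L^2$ norm of the kernel, so \eqref{unitary} gives
\begin{equation}\label{energy}
  \sum_{k\ge1}s_k^2=\|p_r\|^2=r^2\|p\|^2 .
\end{equation}

\subsubsection{Coherent states}
For $z=(x,\xi)$ consider the unit vector
\[
  \varphi_z(t)=\pi^{-1/4}\,\e^{\i\xi t}\,\e^{-(t-x)^2/2}.
\]
Plancherel's theorem in $\xi$, followed by integration over $x$, yields
\begin{equation}\label{resolution}
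  \int|\langle f,\varphi_z\rangle|^2\,\d\mu(z)=\langle f,f\rangle,\qquad f\in L^2(\R).
\end{equation}
A Gaussian integral in \eqref{Weyl} shows that the kernel $\varphi_z(t)\overline{\varphi_z(t')}$ has the symbol $2\e^{-(t-x)^2-(\omega-\xi)^2}$. By \eqref{unitary}, therefore,
\begin{equation}\label{q}
  q(z)\triangleq\langle\P_r\varphi_z,\varphi_z\rangle
      =2\int p_r(z')\,\e^{-|z'-z|^2}\,\d\mu(z').
\end{equation}
On the Fourier side this reads $\hat q(\zeta)=\e^{-|\zeta|^2/4}\,\widehat{p_r}(\zeta)$.

\section{Channel and Source Models}\label{Models}
For the channel and the source, the kernel $h$ is assumed real. This is equivalent to $\overline{p(t,\omega)}=p(t,-\omega)$, so the kernel of $\P_r$ is real too, and $f_k,g_k$ may be chosen real.

The \emph{LTV channel} maps a real input $f$ to $\P_rf+n$, where $n$ is white Gaussian noise of two-sided spectral density $\theta^2>0$. In the coordinates \eqref{SVD} it is a family of parallel Gaussian channels with gains $s_k$ and noise variance $\theta^2$. By the classical waterfilling theorem \cite[Th.~7.5.1 and Ch.~8]{Gallager}, its capacity in nats at average input energy $S$ is
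\begin{equation}\label{Cexact}
  C=\sum_{k\ge1}\frac12\ln_+\frac{\beta s_k^2}{\theta^2},\quad\text{where}\quad
  S=\sum_{k\ge1}\Big(\beta-\frac{\theta^2}{s_k^2}\Big)^{\!+}
\end{equation}
determines the water level $\beta$.

The \emph{nonstationary source} is the output of $\P_r$ when the input is white Gaussian noise of spectral density $\sigma^2>0$. It equals $\sum_kX_kg_k(t)$ with independent $X_k\sim\mathcal N(0,\sigma^2s_k^2)$, and its mean energy is $E(r)=\sigma^2r^2\|p\|^2$. By the classical reverse waterfilling theorem \cite{Kolm}, \cite{Berger}, its rate in nats at mean squared error $D\in(0,E(r)]$ is
\begin{equation}\label{Rexact}
  R=\sum_{k\ge1}\frac12\ln_+\frac{\sigma^2s_k^2}{\beta},\quad\text{where}\quad
  D=\sum_{k\ge1}\min\{\beta,\sigma^2s_k^2\}
\end{equation}
and $\beta>0$.

Formulas \eqref{Cexact} and \eqref{Rexact} are the only results from information theory that we use; they are the starting point of \cite{Ham} as well. The problem is to replace the $s_k$ in them by $|p_r|$.

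\section{A Coupling and the Szeg\H{o} Theorem}
Define $\delta(r)\ge0$ and $\eta(r)$ by
\begin{equation}\label{delta}
\begin{split}
  \delta(r)^2&=2r^2\int\big(1-\e^{-|\zeta|^2/(4r^2)}\big)|\hat p(\zeta)|^2\,\d\mu(\zeta),\\
  \eta(r)&=2r\|p\|\,\delta(r).
\end{split}
\end{equation}
By dominated convergence, $\delta(r)=o(r)$ and hence $\eta(r)=o(r^2)$.

\begin{lemma}[Coupling]\label{Coupling}
For each $r\ge1$ there are a measure $m$ and non-negative functions $U,V\in L^2(m)$ such that
\begin{equation}\label{marginals}
\begin{split}
  \int F(U)\,\d m&=\sum_{k\ge1}F(s_k),\\
  \int F(V)\,\d m&=\int F(|p_r|)\,\d\mu
\end{split}
\end{equation}
for every Borel function $F$ on $[0,\infty)$ with $|F(y)|\le\mathrm{const}\cdot y^2$, and
\begin{equation}\label{close}
  \|U-V\|_{L^2(m)}\le\delta(r),\qquad \int|U^2-V^2|\,\d m\le\eta(r).
\end{equation}
\end{lemma}
\begin{IEEEproof}
For $k\ge1$ put
\[
  w_k(z)=\tfrac12\big(|\langle f_k,\varphi_z\rangle|^2+|\langle g_k,\varphi_z\rangle|^2\big).
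\]
Then $\int w_k\,\d\mu=1$ by \eqref{resolution}, and $\sum_{k\ge1}w_k\le1$ by Bessel's inequality. Adjoin the index $0$ with $s_0=0$ and $w_0=1-\sum_{k\ge1}w_k$. On the set of pairs $(k,z)$ define
\[
  \d m=w_k(z)\,\d\mu(z),\quad U(k,z)=s_k,\quad V(k,z)=|p_r(z)|,
\]
with counting measure in $k$. Integrating first over $z$, or summing first over $k$, gives the two identities \eqref{marginals}. Everything converges absolutely because of \eqref{energy}, and $U$ and $V$ both have the norm $\|p_r\|$.

By the inequality of arithmetic and geometric means and by \eqref{SVD},
\[
  \sum_ks_kw_k(z)\ge\sum_{k\ge1}s_k\,
     |\langle\varphi_z,f_k\rangle\langle g_k,\varphi_z\rangle|\ge|q(z)|.
\]
Using \eqref{q} and Plancherel's theorem, we obtain
\[
  \int UV\,\d m\ge\int|p_r\,\overline{q}|\,\d\mu
     \ge\int\e^{-|\zeta|^2/4}|\widehat{p_r}|^2\,\d\mu .
\]
Consequently,
\begin{align*}
  \int(U-V)^2\,\d m&=2\|p_r\|^2-2\int UV\,\d m\\
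     &\le2\int\big(1-\e^{-|\zeta|^2/4}\big)|\widehat{p_r}|^2\,\d\mu=\delta(r)^2,
\end{align*}
since $\widehat{p_r}(\zeta)=r^2\hat p(r\zeta)$. The second bound in \eqref{close} follows by applying the Cauchy--Schwarz inequality to $|U-V|(U+V)$.
\end{IEEEproof}

\begin{theorem}[Szeg\H{o} Theorem]\label{Szego}
Let $g:[0,\infty)\to\R$ be continuous, and let $g(x)/x$ have finite limits at $0$ and at $\infty$. Let $a(r)$ and $b(r)\ge0$ be bounded functions of $r\ge1$, and put $G(r,x)=a(r)g(b(r)x)$. Then
\begin{equation}\label{SzegoEq}
  \sum_{k}G(r,\lambda_k^{(r)})\doteq
  \frac1{2\pi}\iint G\big(r,|p_r(x,\xi)|^2\big)\,\d x\,\d\xi .
\end{equation}
\end{theorem}
\begin{IEEEproof}
Given $\epsilon>0$, approximate $g(x)/x$ uniformly within $\epsilon$ by a polygonal function $\ell(x)$ that is constant for large $x$. The function $x\ell(x)$ has a finite Lipschitz constant $L$, so
\[
  |g(x)-g(y)|\le\epsilon(x+y)+L|x-y|,\qquad x,y\ge0 .
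\]
Insert $x=b(r)U^2$, $y=b(r)V^2$ and integrate with respect to $m$. By Lemma~\ref{Coupling}, the two sides of \eqref{SzegoEq} differ by at most
\[
  |a(r)|\,b(r)\big(2\epsilon r^2\|p\|^2+L\eta(r)\big).
\]
Divide by $r^2$, let $r\to\infty$, and then let $\epsilon\to0$.
\end{IEEEproof}

\begin{remark}
In \cite[Th.~1]{Ham}, $g$ is given only on an interval $[0,\Delta]$, and $\Lambda_pb(r)\in[0,\Delta]$ is required, where $\Lambda_p>0$ is the supremum of all $\lambda_k^{(r)}$ and of $|p|^2$. Then $b$ is non-negative and bounded, and putting $g(x)=g(\Delta)$ for $x>\Delta$ makes that statement a special case of Theorem~\ref{Szego}. Our proof does not need $\Lambda_p<\infty$. For Schwartz symbols this holds anyway: Fourier inversion of $p$ represents $\P_r$ as a superposition of unitary time--frequency shifts, whence $\Lambda_p\le(\int|\hat p|\,\d\mu)^2$.
\end{remark}

\section{Waterfilling Theorem for the Channel}
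Put $N_r=\frac{\theta^2}{2\pi}|p_r|^{-2}$ and, for a level $\nu\ge0$,
\begin{align*}
  S_\tf&=\iint(\nu-N_r)^+\,\d t\,\d\omega,\\
  C_\tf&=\frac1{2\pi}\iint\frac12\ln\Big(1+\frac{(\nu-N_r)^+}{N_r}\Big)\,\d t\,\d\omega .
\end{align*}
As $\nu$ increases, $S_\tf$ grows continuously from $0$ to $\infty$, so levels as in the next theorem exist.

\begin{theorem}\label{WFT1}
Let $S(r)=O(r^2)$, and let $\nu=\nu(r)$ be any level with $S\doteq S_\tf$. Then the capacity of the LTV channel satisfies $C\doteq C_\tf$.
\end{theorem}
\begin{IEEEproof}
The function $J(y)=\frac12\ln(1+y^2/\theta^2)$ satisfies $|J'(y)|=|y|/(\theta^2+y^2)\le1/(2\theta)$. For $v\in L^2(m)$ define
\[
  \mathscr C(v)=\sup\Big\{\int J(uv)\,\d m:\ \|u\|_{L^2(m)}\le1\Big\}.
\]
By the Cauchy--Schwarz inequality, $\mathscr C(v)$ is finite and
\begin{equation}\label{Lip}
  |\mathscr C(v)-\mathscr C(v')|\le\frac1{2\theta}\,\|v-v'\|_{L^2(m)}.
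\end{equation}

Waterfilling computes this supremum. Indeed, for $\beta>0$ the concave function $y\mapsto J(v\sqrt y)-y/(2\beta)$ on $[0,\infty)$ is maximal at $y_*=(\beta-\theta^2/v^2)^+$. Hence $y_*$ maximizes $\int J(v\sqrt y)\,\d m$ among all functions $y\ge0$ with $\int y\,\d m\le T\triangleq\int y_*\,\d m$. Writing $y=Tu^2$, we get
\[
  \int\frac12\ln_+\frac{\beta v^2}{\theta^2}\,\d m=\mathscr C(\sqrt T\,v).
\]
If $T=0$, in particular if $\beta=0$, both sides vanish.

Apply this to $v=U$ with the level $\beta$ of \eqref{Cexact}, and to $v=V$ with the level $2\pi\nu$. By \eqref{marginals},
\[
  C=\mathscr C(\sqrt S\,U),\qquad C_\tf=\mathscr C(\sqrt{S_\tf}\,V).
\]
Now \eqref{Lip} and \eqref{close} give
\begin{equation}\label{Cerror}
  |C-C_\tf|\le\frac{\sqrt S\,\delta(r)+|S-S_\tf|^{1/2}\,r\|p\|}{2\theta}.
\end{equation}
Both terms in the numerator are $o(r^2)$.
\end{IEEEproof}

\section{Reverse Waterfilling Theorem for the Source}
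Put $\Phi_r=\frac{\sigma^2}{2\pi}|p_r|^2$ and, for a level $\lambda>0$,
\begin{align*}
  D_\tf&=\iint\min\{\lambda,\Phi_r\}\,\d t\,\d\omega,\\
  R_\tf&=\frac1{2\pi}\iint\frac12\ln_+\frac{\Phi_r}{\lambda}\,\d t\,\d\omega .
\end{align*}
The function $D_\tf$ is continuous in $\lambda$ and has the limits $0$ and $E(r)$ at the ends of $(0,\infty)$, so again suitable levels exist.

\begin{theorem}\label{WFT2}
Let $0<D(r)\le E(r)$ and $\liminf_{r\to\infty}D(r)/r^2>0$, and let $\lambda=\lambda(r)$ be any level with $D\doteq D_\tf$. Then the rate distortion function of the source satisfies $R\doteq R_\tf$.
\end{theorem}
\begin{IEEEproof}
Let $\beta$ be the level in \eqref{Rexact}, and put $\beta'=2\pi\lambda$, $A=\sigma^2U^2$, $B=\sigma^2V^2$,
\[
  \rho=\tfrac12\ln_+(A/\beta),\qquad \rho'=\tfrac12\ln_+(B/\beta').
\]
By \eqref{marginals}, the $m$-integrals of $\rho$ and $\min\{\beta,A\}$ are $R$ and $D$, and those of $\rho'$ and $\min\{\beta',B\}$ are $R_\tf$ and $D_\tf$.

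The convex function $y\mapsto2\beta y+A\e^{-2y}$ on $[0,\infty)$ is minimal at $y=\rho$. Since $A\e^{-2\rho}=\min\{\beta,A\}$ and $B\e^{-2\rho'}=\min\{\beta',B\}$, we have pointwise
\begin{align*}
  2\beta\rho+\min\{\beta,A\}&\le2\beta\rho'+A\e^{-2\rho'}\\
     &\le2\beta\rho'+\min\{\beta',B\}+|A-B| .
\end{align*}
Integrate, use \eqref{close}, and repeat with $(A,\beta)$ and $(B,\beta')$ interchanged. This gives
\begin{equation}\label{Rerror}
  |R-R_\tf|\le\frac{|D-D_\tf|+\sigma^2\eta(r)}{2\min\{\beta,\beta'\}} .
\end{equation}
The numerator is $o(r^2)$, so it remains to bound the levels from below.

Choose $c>0$ such that $D$ and $D_\tf$ exceed $2cr^2$ for large $r$. By dominated convergence there is $\beta_0>0$ with $\int\min\{\beta_0,\sigma^2|p|^2\}\,\d\mu\le c$. For large $r$, Lemma~\ref{Coupling} then yields
\begin{align*}
  \int\min\{\beta_0,B\}\,\d m&\le cr^2<D_\tf,\\
  \int\min\{\beta_0,A\}\,\d m&\le cr^2+\sigma^2\eta(r)<D .
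\end{align*}
Both integrals are nondecreasing in the level, so $\beta'>\beta_0$ and $\beta>\beta_0$.
\end{IEEEproof}

\section{Error Bounds for a Finite Spreading Factor}
In \cite[Sec.~VII]{Ham}, an uncertainty inequality is used to suggest how large $r$ should be. The proofs above answer this question with an estimate.

\begin{corollary}
Suppose that $\nabla p\in L^2$, as is the case for every Schwartz symbol. If $S_\tf=S$, then for all $r\ge1$ and $S\ge0$,
\[
  |C-C_\tf|\le\frac{\|\nabla p\|}{2\theta}\sqrt{\frac S2}.
\]
In particular, the errors in Theorems~\ref{WFT1} and~\ref{WFT2} are $O(r)$ when $S_\tf=S$ and $D_\tf=D$, respectively.
\end{corollary}
\begin{IEEEproof}
Since $1-\e^{-y}\le y$, \eqref{delta} gives $\delta(r)^2\le\frac12\|\nabla p\|^2$ and $\eta(r)=O(r)$. Insert this in \eqref{Cerror} and \eqref{Rerror}.
\end{IEEEproof}

\begin{example}
For the Gaussian symbol $p(t,\omega)=\e^{-(t^2+\omega^2)/2}$ we have $\|\nabla p\|^2=1/2$. Waterfilling in the time--frequency plane thus gives the capacity to within $\sqrt S/(4\theta)$ nats, whatever the spreading factor. We do not claim that this bound is sharp.
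\end{example}

\section{Conclusion}
The Szeg\H{o} theorem and the two waterfilling theorems of \cite{Ham} have been derived from one coupling of the singular values of the filter with the modulus of its Weyl symbol. The construction uses only the singular value decomposition, Plancherel's theorem, Bessel's inequality, and Gaussian integrals. Smoothness and decay of the symbol beyond square-integrability are not needed for the theorems; one square-integrable derivative improves the waterfilling errors from $o(r^2)$ to $O(r)$.

\end{document}
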